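\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ks}[1]{s^{(k)}_{#1}}
\newcommand{\bp}{\mathfrak{p}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
{\theoremstyle{definition} \newtheorem{defi}{Definition}[section]}

\title[$k$-Schur functions at roots of unity]{A factorization of $k$-Schur functions at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$k$-Schur functions; $k$-rectangles; roots of unity; plethysm; generalized Kostka polynomials}

\begin{document}
\maketitle

\begin{abstract}
We prove that when $t$ is a primitive $m$-th root of unity, $m$ copies of a $k$-rectangle $R$ split off any graded $k$-Schur function, as the plethysm $\pm p_m[s_R]$. This settles a problem listed in the book of Lam, Lapointe, Morse, Schilling, Shimozono and Zabrocki. We also show that for $m\geq 2$ the products of these factors are the only $k$-Schur functions which become polynomials in $p_m,p_{2m},\dots$
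\end{abstract}

\section{Introduction}
\label{sec:intro}

The $k$-Schur functions $\ks{\lambda}[X;t]$ originate in the work of Lapointe, Lascoux and Morse on Macdonald positivity \cite{LLM}. They are the modified Hall--Littlewood functions for $k=1$, and the Schur functions for large $k$. At $t=1$ they have a basic factorization property \cite{LM03}: if $R$ is a $k$-rectangle, that is, a rectangular partition whose largest hook length is $k$, then
\begin{equation} \label{eq:tone}
\ks{\lambda\cup R}[X;1]=s_R\,\ks{\lambda}[X;1].
\end{equation}
The modified Hall--Littlewood functions $Q'_\lambda[X;t]$ factor at the other roots of unity as well. Lascoux, Leclerc and Thibon \cite{LLT94} proved that if $\zeta$ is a primitive $m$-th root of unity, then
\begin{equation} \label{eq:LLT}
Q'_{\lambda\cup(\ell^m)}[X;\zeta]=(-1)^{(m-1)\ell}\,p_m[h_\ell]\,Q'_\lambda[X;\zeta].
\end{equation}
Descouens and Morita \cite{DM} obtained an analogue for Macdonald polynomials. The extension of Formula \eqref{eq:LLT} to $k$-Schur functions, with $k$-rectangles in the place of rows, appears among the open problems of \cite[Chapter 2, Section 5.2]{book}.

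We prove this extension for every $k$, $m$ and $\lambda$, together with a converse. It comes from an identity between operators which contains both \eqref{eq:tone} and \eqref{eq:LLT}: at $t=\zeta$, the $m$-th power of the vertex operator attached to a rectangle is a multiplication operator.

Two lines of earlier work are close to ours. First, the case $\lambda=\varnothing$ can be approached through ribbon tableaux: their generating functions give plethysms at roots of unity \cite{LLT97,Iij}, and the preprint of Grojnowski and Haiman \cite{GH} identifies some of them with the parabolic Hall--Littlewood functions of rectangles. Second, $m$-th powers become central at roots of unity in quantum cluster algebras \cite{FG}, and there is a related Frobenius map for quantized Coulomb branches \cite{Lon}. Our operator identity is of this kind, since Di Francesco and Kedem \cite{DFK} realized the rectangular operators as quantum cluster variables. We use their presentation by difference operators, but the proof is elementary and depends on none of these theorems.

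Section \ref{sec:background} recalls the vertex operators (Subsection \ref{sec:operators}) and the $k$-Schur functions (Subsection \ref{sec:kschur}), and states our results (Subsection \ref{sec:results}). Section \ref{sec:difference} rewrites the vertex operators as difference operators and establishes one commutation relation. Section \ref{sec:proof} proves the operator identity, the factorization and the converse. Section \ref{sec:extensions} gives consequences for generalized Kostka polynomials and for plethysms with cyclic characters.

\section{Definitions and main result}
\label{sec:background}

\subsection{Symmetric functions and vertex operators}
\label{sec:operators}

We write $[n]=\{1,\dots,n\}$. Let $\Lambda$ be the ring of symmetric functions in an alphabet $X$, with the notation of \cite{Mac} and with square brackets for plethysm. Thus $p_m[f]$ is obtained from $f\in\Lambda$ by raising every variable to the power $m$. The partition $\lambda\cup\mu$ has the parts of $\lambda$ and those of $\mu$, and $\mu^m$ is the union of $m$ copies of $\mu$.

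Throughout the paper, $\zeta$ is a primitive $m$-th root of unity. The specialization $t=\zeta$ is always made after the plethystic substitutions. We set
$$\Lambda_{(m)}=\C[p_m,p_{2m},p_{3m},\dots].$$

\begin{defi}[\cite{SZ}] \label{def:B}
Let $\gamma\in\Z^r$, $Z=z_1+\dots+z_r$ and $Z^*=z_1^{-1}+\dots+z_r^{-1}$. For $f\in\Lambda\otimes\Z[t]$, we define $B_\gamma f$ as the coefficient of $z^\gamma$ in
$$\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)\cdot\prod_{i=1}^r\Big(\sum_{n\geq0}h_nz_i^n\Big)\cdot f[X+(t-1)Z^*].$$
\end{defi}

For $r=1$ these are Jing's operators, and $Q'_\lambda=B_{\lambda_1}B_{\lambda_2}\cdots 1$. At $t=1$, the operator $B_\gamma$ is the multiplication by $s_\gamma=\det(h_{\gamma_i-i+j})$.

\subsection{$k$-Schur functions}
\label{sec:kschur}

A partition is \textit{$k$-bounded} if its parts are at most $k$. The \textit{$k$-rectangles} are the partitions $R_\ell=(\ell^{\,k+1-\ell})$ with $\ell\in[k]$.

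\begin{defi}[\cite{BMPS1}]
The \textit{$k$-Schur function} of a $k$-bounded partition $\lambda$ of length $L$ is
$$\ks{\lambda}[X;t]=\prod_{\substack{1\leq i<j\leq L\\ j>i+k-\lambda_i}}(1-t\,\mathsf{R}_{ij})^{-1}\,s_\lambda,$$
where the raising operator $\mathsf{R}_{ij}$ adds $1$ to the $i$-th entry of the subscript and subtracts $1$ from its $j$-th entry.
\end{defi}

We have $\ks{\lambda}=s_\lambda+{}$a $\Z[t]$-combination of Schur functions of partitions which strictly dominate $\lambda$. Hence the $k$-Schur functions remain linearly independent at $t=\zeta$.

We need two known results. The first is due to Lapointe and Morse, who used another definition of $\ks{\lambda}$. The two definitions agree by \cite{BMPS2}.

\begin{theo}[\cite{LM03,BMPS2}] \label{theo:rectangle}
For all $\ell\in[k]$ and every $k$-bounded partition $\lambda$,
$$B_{R_\ell}\,\ks{\lambda}=t^{d_\ell(\lambda)}\,\ks{\lambda\cup R_\ell},\qquad\text{where }d_\ell(\lambda)=\sum_i\max(\lambda_i-\ell,0).$$
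\end{theo}

A \textit{$(k+1)$-core} is a partition with no hook of length $k+1$. For such a partition $\kappa$, let $\bp(\kappa)$ be the sequence whose $i$-th entry counts the cells of the $i$-th row with hook length at most $k$. The map $\bp$ is a bijection from $(k+1)$-cores to $k$-bounded partitions \cite{LM05}. A \textit{strong cover} $\tau\Rightarrow\kappa$ is a pair of $(k+1)$-cores with $\tau\subset\kappa$ and $|\bp(\tau)|=|\bp(\kappa)|-1$. The connected components of $\kappa/\tau$ are then ribbons with the same number of rows. We denote by $c(\kappa/\tau)$ the number of components and by $h(\kappa/\tau)$ their number of rows.

The second result is the degree one case of the dual Pieri rule, summed over the markings of each strong cover.

\begin{theo}[\cite{BMPS1}] \label{theo:pieri}
For every $(k+1)$-core $\kappa$,
$$\frac{\partial}{\partial p_1}\,\ks{\bp(\kappa)}=\sum_{\tau\Rightarrow\kappa}t^{c(h-1)}\,(1+t+\dots+t^{c-1})\,\ks{\bp(\tau)},$$
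where $c=c(\kappa/\tau)$ and $h=h(\kappa/\tau)$.
\end{theo}

\subsection{Specialization at a root of unity}
\label{sec:results}

Here is our main result.

\begin{theo} \label{theo:main}
For all $k,m\geq1$, all $\ell\in[k]$ and every $k$-bounded partition $\lambda$,
$$\ks{\lambda\cup R_\ell^m}[X;\zeta]=(-1)^{(m-1)|R_\ell|}\;p_m[s_{R_\ell}]\;\ks{\lambda}[X;\zeta].$$
\end{theo}

For example, let $k=m=2$, so that $R_1=(1,1)$. We have
$$s^{(2)}_{11111}=s_{11111}+(t+t^2)s_{2111}+(t^2+t^3)s_{221}+t^3s_{311}+t^4s_{32}.$$
At $t=-1$ this becomes $s_{11111}-s_{311}+s_{32}$, which is the product of $s^{(2)}_1=s_1$ and $p_2[s_{11}]=s_{1111}-s_{211}+s_{22}$.

The factor extracted by Theorem \ref{theo:main} lies in $\Lambda_{(m)}$. The next theorem says that no other $k$-Schur function has this property.

\begin{theo} \label{theo:converse}
Let $m\geq2$ and let $\lambda$ be a $k$-bounded partition. The following assertions are equivalent.
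\begin{enumerate}
\item $\lambda$ is a (possibly empty) union of copies of $R_1^m,\dots,R_k^m$.
\item $\ks{\lambda}[X;\zeta]$ belongs to $\Lambda_{(m)}$.
\item $\ks{\lambda}[X;\zeta]$ does not involve $p_1$ when written in the power sums.
\end{enumerate}
\end{theo}

Both rest on a statement about vertex operators, in which $k$ plays no role.

\begin{theo} \label{theo:operator}
Let $\mu=(\mu_1\geq\dots\geq\mu_r\geq0)$ and $t=\zeta$. If $\mu_1=\mu_r$, then for all $f\in\Lambda$,
$$B_\mu^m\,f=(-1)^{(m-1)|\mu|}\,p_m[s_\mu]\,f.$$
If $\mu_1>\mu_r$ and $m\geq2$, then $B_\mu^m$ is not the multiplication by any symmetric function.
\end{theo}

The proofs occupy Sections \ref{sec:difference} and \ref{sec:proof}.

\section{Difference operators}
\label{sec:difference}

Fix $N\geq r$ and variables $x=(x_1,\dots,x_N)$. For $I\subseteq[N]$, let $x_I$ be the family $(x_a)_{a\in I}$, let $e(I)=\sum_{a\in I}x_a$, and let
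$$A_I=\prod_{a\in I,\ b\notin I}\frac{x_a}{x_a-x_b}.$$
The operator $T_I$ multiplies the variables $x_a$, $a\in I$, by $t$. Unless otherwise stated, $I$ and $J$ run over the subsets of $[N]$ with $r$ elements.

We work in the algebra $\mathcal{D}$ of finite sums $\sum_\alpha C_\alpha T^\alpha$, where $\alpha\in\Z_{\geq0}^N$ and $T^\alpha$ sends $x_a$ to $t^{\alpha_a}x_a$. The coefficients $C_\alpha$ are taken in $\C[t^{\pm1}][x]$ with the elements $x_a-t^jx_b$ ($a\neq b$, $j\in\Z$) inverted. None of these elements vanishes at $t=\zeta$. Hence $t\mapsto\zeta$ defines an algebra homomorphism from $\mathcal{D}$ to the algebra $\mathcal{D}_\zeta$ of sums $\sum_\beta C_\beta T^\beta$ with $\beta\in(\Z/m\Z)^N$ and $C_\beta\in\C(x)$.

\begin{defi}
For $\mu=(\mu_1\geq\dots\geq\mu_r\geq0)$, we set
$$M_\mu=\sum_I s_\mu(x_I)\,A_I\,T_I\in\mathcal{D}.$$
\end{defi}

The next lemma is known (see \cite{DFK} for rectangles). We include its short proof.

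\begin{lem} \label{lem:difference}
For all $f\in\Lambda\otimes\Z[t]$, we have $(B_\mu f)(x)=M_\mu\big(f(x)\big)$.
\end{lem}

\begin{proof}
Expanding the numerator of the bialternant formula along its first $r$ columns gives, for every partition $\nu$ with at most $r$ parts,
\begin{equation} \label{eq:laplace}
\sum_I s_\nu(x_I)\,A_I=s_\nu(x).
\end{equation}
Let $G$ be a symmetric polynomial in $r$ variables, and write $s_\mu G=\sum_\nu g_\nu s_\nu$ in $r$ variables. By the orthogonality of Schur polynomials, $g_\nu$ is the coefficient of $z^\mu$ in $\prod_{i<j}(1-z_j/z_i)\,s_\nu[Z]\,G[Z^*]$. By the Cauchy identity, $\prod_i\sum_nh_nz_i^n=\sum_\nu s_\nu[X]s_\nu[Z]$. Therefore the coefficient of $z^\mu$ in
$$\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)\cdot\prod_{i}\Big(\sum_{n}h_n(x)z_i^n\Big)\cdot G[Z^*]$$
is $\sum_\nu g_\nu s_\nu(x)$. By \eqref{eq:laplace}, this equals $\sum_I s_\mu(x_I)G(x_I)A_I$.

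Now apply this to $G[Y]=f[X+(t-1)Y]$ with $X=x_1+\dots+x_N$, whose coefficients are polynomials in $t$ and $x$. Substituting $x_I$ for $Y$ gives $T_If(x)$, which proves the lemma.
\end{proof}

\begin{lem} \label{lem:identity}
Let $U$ be a set of $2s$ indices, and for $P\subseteq U$ let $P'=U\setminus P$. Then the rational function
$$\Phi_U=\sum_{P\subseteq U,\ |P|=s}\ \frac{e(P')-t\,e(P)}{\prod_{a\in P,\ b\in P'}(x_a-x_b)(x_b-tx_a)}$$
is zero.
\end{lem}

\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Let $s\geq1$. As a function of $x$ over $\C(t)$, $\Phi_U$ has at most simple poles along the hyperplanes $x_a=x_b$ and $x_b=tx_a$. It is symmetric, so it has no pole along $x_a=x_b$.

Only the terms with $a\in P$ and $b\in P'$ have a pole along $x_b=tx_a$. On this hyperplane, $x_a$ and $x_b$ cancel from the numerator. In the denominator, an index $c\in P'\setminus\{b\}$ paired with $a$ contributes $(x_a-x_c)(x_c-tx_a)$. An index $c\in P\setminus\{a\}$ paired with $b$ contributes $t$ times the same expression. Thus
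$$\big[(x_b-tx_a)\,\Phi_U\big]_{x_b=tx_a}=\frac{t^{1-s}\;\Phi_{U\setminus\{a,b\}}}{(1-t)\,x_a\prod_{c\in U\setminus\{a,b\}}(x_a-x_c)(x_c-tx_a)},$$
which is zero by induction.

So $\Phi_U$ is a polynomial in $x$. It is homogeneous of degree $1-2s^2<0$, hence it vanishes.
\end{proof}

In the following proposition, $p_1$ denotes the multiplication by $x_1+\dots+x_N$. The first relation is of the same type as the $q$-commutation relations of \cite{DFK}.

\begin{prop} \label{prop:commutation}
Let $\mu=(\ell^{\,r})$ with $\ell\geq0$, let $M=M_\mu$, and let
$$M'=\sum_I e(I)\,s_\mu(x_I)\,A_I\,T_I.$$
Then $MM'=t\,M'M$ in $\mathcal{D}$. Moreover, for all $n\geq1$,
\begin{equation} \label{eq:commutator}
M^np_1-p_1M^n=(t^n-1)\,M'M^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
For a pair $(I,J)$, set $K=I\cap J$, $P=I\setminus J$, $P'=J\setminus I$, $U=P\cup P'$ and $O=[N]\setminus(I\cup J)$. The shift $T_IT_J$ depends only on $(K,U)$. Since $T_I(e(J))=t\,e(K)+e(P')$ and $e(I)=e(K)+e(P)$, we have
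$$MM'-t\,M'M=\sum_{I,J}\big(e(P')-t\,e(P)\big)\,W_{I,J}\,T_IT_J,$$
where $W_{I,J}=s_\mu(x_I)A_I\cdot T_I\big(s_\mu(x_J)A_J\big)$.

As $\mu$ is a rectangle, $s_\mu(x_I)=\prod_{a\in I}x_a^\ell$. Collecting the factors of $W_{I,J}$ gives
\begin{multline*}
W_{I,J}=t^{\ell|K|}\prod_{a\in K}x_a^{2\ell}\prod_{a\in U}x_a^{\ell}
\prod_{\substack{a\in K\\ b\in U}}\frac{x_a}{x_a-x_b}
\prod_{\substack{a\in U\\ b\in O}}\frac{x_a}{x_a-x_b}\\
\times\prod_{\substack{a\in K\\ b\in O}}\frac{t\,x_a^2}{(x_a-x_b)(tx_a-x_b)}
\prod_{\substack{a\in P\\ b\in P'}}\frac{x_ax_b}{(x_a-x_b)(x_b-tx_a)}.
\end{multline*}
The numerator of the last product is $\prod_{a\in U}x_a^{|U|/2}$. So for fixed $(K,U)$, only the denominator of that product depends on $P$, and the sum over $P$ is a multiple of $\Phi_U$. By Lemma \ref{lem:identity}, $MM'=t\,M'M$.

Finally, $T_Ip_1-p_1T_I=(t-1)e(I)T_I$ gives $Mp_1-p_1M=(t-1)M'$. Hence
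$$M^np_1-p_1M^n=(t-1)\sum_{j=0}^{n-1}M^jM'M^{n-1-j}=(t-1)\sum_{j=0}^{n-1}t^j\,M'M^{n-1},$$
which is \eqref{eq:commutator}.
\end{proof}

\section{Proof of Theorems \ref{theo:main}, \ref{theo:converse} and \ref{theo:operator}}
\label{sec:proof}

\subsection{The $m$-th power of a vertex operator}

\begin{lem} \label{lem:diagonal}
For every $\mu$, write $M_\mu^m=\sum_\beta C_\beta T^\beta$ in $\mathcal{D}_\zeta$. Then
\begin{equation} \label{eq:diagonal}
C_0=(-1)^{(m-1)|\mu|}\sum_I s_\mu(x_I)^m\prod_{a\in I,\ b\notin I}\frac{x_a^m}{x_a^m-x_b^m}.
\end{equation}
\end{lem}

\begin{proof}
The product $T_{I_1}\cdots T_{I_m}$ is trivial in $\mathcal{D}_\zeta$ if and only if every index belongs to none or to all of the sets $I_j$, that is, if and only if $I_1=\dots=I_m$. Therefore
$$C_0=\sum_I\ \prod_{j=0}^{m-1}\bigg(\zeta^{j|\mu|}\,s_\mu(x_I)\prod_{a\in I,\ b\notin I}\frac{1}{1-\zeta^{-j}x_b/x_a}\bigg).$$
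We conclude with $\prod_j\zeta^j=(-1)^{m-1}$ and $\prod_j(1-\zeta^{-j}y)=1-y^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:operator}]
Suppose that $\mu$ is a rectangle. By \eqref{eq:commutator}, $M_\mu^m$ commutes with $p_1$ in $\mathcal{D}_\zeta$. This means that, for all $\beta$,
$$C_\beta\cdot\sum_{a=1}^N(\zeta^{\beta_a}-1)\,x_a=0.$$
Hence $C_\beta=0$ for all $\beta\neq0$, and $M_\mu^m$ is the multiplication by $C_0$.

Since $s_\mu(x_I)$ is a monomial, its $m$-th power is obtained by replacing each $x_a$ by $x_a^m$. Comparing \eqref{eq:diagonal} with \eqref{eq:laplace}, we get
$$C_0=(-1)^{(m-1)|\mu|}\,s_\mu(x_1^m,\dots,x_N^m).$$
By Lemma \ref{lem:difference}, the first assertion holds in $N$ variables for every $N\geq r$. So it holds in $\Lambda\otimes\C$.

Now let $m\geq2$, and suppose that $B_\mu^m$ is the multiplication by a symmetric function $F$. Take $N=r+1$. The maps $T^\beta$ restrict to ring homomorphisms from the symmetric polynomials to $\C(x)$, and these are distinct because they differ on $p_1$. By Dedekind's lemma they are linearly independent over $\C(x)$. Hence $C_0=F(x)$ is a polynomial.

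In \eqref{eq:diagonal}, only the terms $I=[N]\setminus\{1\}$ and $I=[N]\setminus\{2\}$ can have a pole along $x_2=\zeta x_1$. Their residues cancel if and only if
$$s_\mu(\zeta x_1,x_3,\dots,x_N)^m=s_\mu(x_1,x_3,\dots,x_N)^m.$$
Thus replacing $x_1$ by $\zeta x_1$ multiplies $s_\mu(x_1,x_3,\dots,x_N)$ by a constant, and all the exponents of $x_1$ in this polynomial are congruent modulo $m$. But these exponents are all the integers from $\mu_r$ to $\mu_1$. So $\mu_1=\mu_r$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Adding parts equal to $\ell$ does not change $d_\ell(\lambda)$. So Theorem \ref{theo:rectangle} gives, for all $n\geq1$,
\begin{equation} \label{eq:iterate}
B_{R_\ell}^n\,\ks{\lambda}=t^{\,n\,d_\ell(\lambda)}\,\ks{\lambda\cup R_\ell^n}.
\end{equation}
Take $n=m$ and $t=\zeta$. The power of $t$ equals $1$, and the left-hand side is given by Theorem \ref{theo:operator}. \qed

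\subsection{Proof of Theorem \ref{theo:converse}}

Theorem \ref{theo:main} shows that (1) implies (2), and (2) implies (3) because $m\geq2$. To go from (3) to (1), we construct strong covers on the abacus.

Set $n=k+1$, and let $\kappa$ be an $n$-core. The elements of $\{\kappa_i-i:\ i\geq1\}$ are called \textit{beads}, and the other integers are called \textit{gaps}. The cells of $\kappa$ correspond to the pairs $u<v$ formed by a gap $u$ and a bead $v$. The hook length of the cell is $v-u$, and its row is determined by $v$.

As $\kappa$ is an $n$-core, each residue class modulo $n$ consists of beads up to some point and of gaps afterwards. Let $a_1<\dots<a_n$ be the smallest gaps of the $n$ classes. For $i<j$, write
$$a_j-a_i=c_{ij}\,n+e_{ij},\qquad 0<e_{ij}<n.$$
The cells of hook length less than $n$ whose gap is in the class of $a_i$ and whose bead is in the class of $a_j$ are the pairs
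\begin{equation} \label{eq:pairs}
(a_i+sn,\ a_i+sn+e_{ij}),\qquad 0\leq s<c_{ij}.
\end{equation}
There is no such cell with the roles of $i$ and $j$ exchanged. Consequently
\begin{equation} \label{eq:length}
|\bp(\kappa)|=\sum_{i<j}\Big\lfloor\frac{a_j-a_i}{n}\Big\rfloor.
\end{equation}

\begin{lem} \label{lem:cover}
Let $i<j$. Suppose that $c_{ij}\geq1$ and that $c_{ih}+c_{hj}=c_{ij}-1$ whenever $i<h<j$. Then there is a strong cover $\tau\Rightarrow\kappa$ with $c(\kappa/\tau)=c_{ij}$.
\end{lem}

\begin{proof}
Write $c=c_{ij}$ and $e=e_{ij}$. In each of the $c$ pairs \eqref{eq:pairs}, move the bead to the gap. This removes $c$ ribbons of size $e$ from $\kappa$. The contents of these ribbons form intervals which are translates of one another by multiples of $n$. Since $e<n$, no two ribbons are adjacent. We obtain an $n$-core $\tau\subset\kappa$ with $c$ components in $\kappa/\tau$. Its smallest gaps are those of $\kappa$, except that $a_i$ and $a_j$ are replaced by
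$$a'=a_j-cn=a_i+e\qquad\text{and}\qquad a''=a_i+cn=a_j-e.$$

It remains to compare $|\bp(\tau)|$ and $|\bp(\kappa)|$ by means of \eqref{eq:length}. Since $a''-a'=cn-e$, the term of this pair drops from $c$ to $c-1$.

If $h<i$ or $h>j$, the two terms which pair $a_h$ with $a_i$ and $a_j$ change by $+c$ and $-c$ in some order, so their sum is unchanged.

If $i<h<j$, the hypothesis says that $e_{ih}+e_{hj}=e+n$. Hence $e_{ih}>e$ and $e_{hj}>e$, so that $a'<a_h<a''$. The two new terms add up to
$$\Big\lfloor\frac{a_h-a'}{n}\Big\rfloor+\Big\lfloor\frac{a''-a_h}{n}\Big\rfloor=(c-c_{hj}-1)+(c-c_{ih}-1)=c-1,$$
which is the sum of the two old terms. Therefore $|\bp(\tau)|=|\bp(\kappa)|-1$.
\end{proof}

Now assume (3), and let $\kappa$ be the $n$-core with $\bp(\kappa)=\lambda$. By Theorem \ref{theo:pieri} and the linear independence of the $k$-Schur functions at $t=\zeta$, we have $1+\zeta+\dots+\zeta^{c-1}=0$ for $c=c(\kappa/\tau)$ and every strong cover $\tau\Rightarrow\kappa$. In other words,
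\begin{equation} \label{eq:divisible}
m\text{ divides }c(\kappa/\tau)\text{ for every strong cover }\tau\Rightarrow\kappa.
\end{equation}

Set $c_i=c_{i,i+1}$ and $e_i=e_{i,i+1}$ for $i\in[k]$. If $c_i\geq1$, then Lemma \ref{lem:cover} applies to the pair $(i,i+1)$. So $m$ divides $c_i$ for all $i$.

Suppose that $e_1+\dots+e_k\geq n$. Choose $i<j$ with $e_i+\dots+e_{j-1}\geq n$ and $j-i$ minimal. This sum is less than $2n$, and the sums over proper subintervals are less than $n$. Hence
$$c_{ij}=c_i+\dots+c_{j-1}+1,\qquad c_{ih}+c_{hj}=c_{ij}-1\quad(i<h<j).$$
Lemma \ref{lem:cover} then gives a strong cover whose number of components is congruent to $1$ modulo $m$, which contradicts \eqref{eq:divisible}. So $e_1+\dots+e_k\leq k$, and every $e_i$ equals $1$.

There are thus exactly $c_in$ integers strictly between $a_i$ and $a_{i+1}$. The beads among them are those in the classes of $a_{i+1},\dots,a_n$, and their number is $c_i(n-i)$. For such a bead $v$, the interval $(v-n,v)$ contains exactly $i$ gaps, one in each of the classes of $a_1,\dots,a_i$. So $v$ gives a part of $\lambda$ equal to $i$. The beads smaller than $a_1$ give empty rows, and no bead exceeds $a_n$. We conclude that
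$$\lambda=R_1^{c_1}\cup\dots\cup R_k^{c_k},$$
where $m$ divides every $c_i$. This is (1). \qed

\section{Extensions}
\label{sec:extensions}

Call a $k$-bounded partition \textit{$m$-restricted} if, for all $\ell\in[k]$, it has fewer than $m(k+1-\ell)$ parts equal to $\ell$. Every $k$-bounded partition can be written uniquely as $\lambda=\lambda^0\cup R_1^{mn_1}\cup\dots\cup R_k^{mn_k}$ with $\lambda^0$ $m$-restricted. Iterating Theorem \ref{theo:main} reduces all the values at $t=\zeta$ to finitely many.

\begin{cor}
With this notation,
$$\ks{\lambda}[X;\zeta]=(-1)^{(m-1)\sum_\ell n_\ell|R_\ell|}\ \prod_{\ell=1}^k p_m[s_{R_\ell}]^{\,n_\ell}\cdot\ks{\lambda^0}[X;\zeta].$$
The $\C$-span of the functions $\ks{\lambda}[X;\zeta]$ is a free module of rank $m^k\,k!$ over the polynomial ring $\C\big[p_m[s_{R_1}],\dots,p_m[s_{R_k}]\big]$. The functions indexed by the $m$-restricted partitions form a basis.
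\end{cor}

\begin{proof}
The formula follows from Theorem \ref{theo:main}. Together with the linear independence of the $\ks{\lambda}[X;\zeta]$, it gives the algebraic independence of the $p_m[s_{R_\ell}]$ and the freeness. The number of $m$-restricted partitions is $\prod_\ell m(k+1-\ell)=m^k\,k!$.
\end{proof}

Next, for a sequence of partitions $\gamma^1,\dots,\gamma^u$, set
$$H_{\gamma^1,\dots,\gamma^u}[X;t]=B_{\gamma^1}\cdots B_{\gamma^u}\,1.$$
The Schur coefficients of this function are the generalized Kostka polynomials of Shimozono and Weyman \cite{SW,SZ}. In the next statement, the other members of the sequence need not be rectangles, and no dominance condition is imposed.

\begin{cor}
Suppose that $m$ consecutive members of the sequence are equal to the same rectangle $R$. Then at $t=\zeta$, inserting these $m$ members multiplies the function $H$ of the remaining sequence by $(-1)^{(m-1)|R|}\,p_m[s_R]$.
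\end{cor}

\begin{proof}
We have $p_j[X+(t-1)Z^*]=p_j[X]+(t^j-1)\,p_j[Z^*]$. So at $t=\zeta$, every $B_\gamma$ commutes with the multiplication by an element of $\Lambda_{(m)}$. Now apply Theorem \ref{theo:operator}.
\end{proof}

When all the members are rows, this is Formula \eqref{eq:LLT}.

Finally, the evaluations at all the $n$-th roots of unity can be gathered in one congruence. Let $L_n^{(j)}$ be the Frobenius characteristic of the representation of $\mathfrak{S}_n$ induced from the character of the cyclic group which sends a given $n$-cycle to $e^{2i\pi j/n}$. The formula for induced characters gives
\begin{equation} \label{eq:cyclic}
\sum_{j=0}^{n-1}\xi^j\,L_n^{(j)}=p_d^{\,n/d}
\end{equation}
for every root of unity $\xi$ whose order $d$ divides $n$. The plethysms $L_n^{(j)}[s_R]$ are Schur positive, and their sum is $s_R^{\,n}$. Iijima \cite{Iij} expressed such plethysms through residue classes of the spin of ribbon tableaux. Here they act on an arbitrary $k$-Schur function.

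\begin{theo}
Let $R$ be a $k$-rectangle and $\lambda$ a $k$-bounded partition. For all $n\geq1$,
$$t^{|R|\binom n2}\,\ks{\lambda\cup R^n}[X;t]\equiv\bigg(\sum_{j=0}^{n-1}t^j\,L_n^{(j)}[s_R]\bigg)\,\ks{\lambda}[X;t]\pmod{t^n-1}.$$
\end{theo}

\begin{proof}
It is enough to compare the two sides at $t=\xi$, where $\xi$ has order $d$ dividing $n$. Applying Theorem \ref{theo:main} $n/d$ times, we find
$$\ks{\lambda\cup R^n}[X;\xi]=(-1)^{(d-1)|R|\,n/d}\;p_d[s_R]^{\,n/d}\;\ks{\lambda}[X;\xi].$$
The sign cancels with $\xi^{|R|\binom n2}$, because $\xi^{\binom n2}=\prod_{j=0}^{n-1}\xi^j=(-1)^{(d-1)n/d}$. Formula \eqref{eq:cyclic} gives the same value for the right-hand side.
\end{proof}

\end{document}
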